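```latex
\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\XX}{\mathcal X}
\newcommand{\Nm}{\mathrm N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
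\newcommand{\fv}{\mathfrak v}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Low moments over generalized arithmetic progressions]
{Low moments of random multiplicative sums over generalized arithmetic
progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the order of magnitude of the low moments of a Steinhaus random
multiplicative function summed over a generalized arithmetic progression of
complex numbers, with fixed generators and shape. Better than square-root
cancellation occurs exactly when the rank of the progression equals the degree
of the field generated by the ratios of its elements, and the saving is then
the one found by Harper for intervals. In particular, Helson's conjecture holds
for boxes in every number field. We also obtain better than square-root
cancellation for typical character sums over the images of these boxes in
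finite fields.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{Steinhaus random multiplicative function} (RMF) is a completely
multiplicative function $f$ whose values at the primes are independent and
uniform on the unit circle. Helson \cite{Helson} conjectured that its partial
sums have better than square-root cancellation, and Harper \cite{HarperLow}
proved that
\[
 \E\Big[\Big|\sum_{a\leq x}f(a)\Big|\Big]
 \asymp\frac{\sqrt x}{(\log\log x)^{1/4}}.
\]
Xu \cite[Question~1.1]{Xu} asked for which weights, and in particular for which
sets of summation, this phenomenon occurs. It has been studied for rough
numbers \cite{Xu}, for short intervals \cite{Caich}, and for automorphic
coefficients \cite{HLW,Leung,XZ}. We consider the question for generalized
arithmetic progressions of complex numbers, which include the boxes in number
fields. For this purpose we extend the Steinhaus model as follows.

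\begin{definition}[Steinhaus RMF on a progression]\label{def:model}
Let $f$ be a Haar-distributed character of the discrete group $\C^\times$, and
put $f(0)=0$. Fix $\omega_0,\ldots,\omega_n\in\C$ with
$\omega_1,\ldots,\omega_n$ linearly independent over $\Q$, and fix a bounded
convex set $\BB\subset\R^n$ with nonempty interior. For $H\geq1$, put
\[
 A(H):=\{\omega_0+k_1\omega_1+\cdots+k_n\omega_n:k\in\Z^n\cap H\BB\},
 \qquad S(H):=\sum_{a\in A(H)}f(a).
\]
We call $n$ the \textit{rank} of the progression. Its \textit{degree} is
\[
 d:=[K:\Q]\in[n,\infty],\qquad\text{where }
 K:=\Q(\omega_0/\omega_1,\ldots,\omega_n/\omega_1).
\]
\end{definition}

The restriction of $f$ to $\N$ is the usual Steinhaus RMF, and orthogonality
gives $\E[|S(H)|^2]\sim\vol(\BB)H^n$. The order of the lower moments is decided
by whether the degree equals the rank.

\begin{theorem}\label{thm:main}
Uniformly for large $H$ and $0\leq q\leq1$, we have
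\[
 \E[|S(H)|^{2q}]\asymp
 \begin{cases}
 \displaystyle\left(\frac{H^n}{1+(1-q)\sqrt{\log\log H}}\right)^q
   &\text{if }d=n,\\[12pt]
 H^{nq}&\text{if }d>n.
 \end{cases}
\]
The implied constants may depend on $\omega_0,\ldots,\omega_n$ and $\BB$.
\end{theorem}

Harper's theorem is the case $n=1$, $\omega_0=0$, $\BB=(0,1]$. The case $n=1<d$
follows from the paucity results for shifted integers in \cite{BGKS,HSW}. In
higher rank, Chang's divisor bound \cite{Chang} gives
$\E[|S(H)|]=H^{n/2+o(1)}$. To our knowledge, better than square-root
cancellation was not known for any such progression of rank at least two.

Harper \cite{HarperTypical} also proved his upper bound for Dirichlet
characters. Our second theorem extends this to every rank.

\begin{theorem}\label{thm:char}
Suppose that $d<\infty$ and that $\omega_0,\ldots,\omega_n$ lie in the ring of
integers $\OO$ of $K$. Let $\fq$ be a prime ideal of norm $r$, and let
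$\E_\chi$ be the average over the characters of $(\OO/\fq)^\times$, extended by
zero. The following estimates are uniform in $\fq$, $H$ and $0\leq q\leq1$.
\begin{enumerate}
\item[\rm(i)] If $d=n$, $1\leq H^n\leq r$ and $L:=\min\{H^n,r/H^n\}$, then
\[
 \E_\chi\Big[\Big|\sum_{a\in A(H)}\chi(a)\Big|^{2q}\Big]
 \ll\left(\frac{H^n}{1+(1-q)\sqrt{\log\log(10L)}}\right)^q.
\]
\item[\rm(ii)] If $d>n$ and both $H$ and $r/H^{2d}$ are sufficiently large,
then the same average is $\asymp H^{nq}$.
\end{enumerate}
\end{theorem}

For intervals, a lower bound matching (i) is proved in \cite{HarperLower} when
$H\leq r^{0.499}$. We do not prove its analogue in higher rank.

The first difficulty in the case $d=n$ is that $f$ is a function on elements
rather than ideals, and that a box is not cut out by a condition on the norm.
We condition on the values of $f$ at the units. These values select a coset of
the group of Hecke characters, which is a countable union of lines, and the
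conditional variance of $S(H)$ is approximated by an Euler-product integral
over this random coset. On each line we compare with the Euler product over the
rational primes, by the Gaussian replacement argument of Leung
\cite[Lemmas~2.3--2.4]{Leung}, and apply Harper's estimates. The convexity of
$\BB$ gives enough decay to sum over the lines.

For the upper bound, we condition once on the small primes, as in
Gorodetsky--Wong \cite{GW}, and use a lattice-point count in place of their
sieve. The lower bound follows the large-prime argument of \cite{HarperLow},
with Mitsui's prime number theorem \cite{Mitsui}. When $d>n$, we find a dense
subset of $A(H)$ whose multiplicative energy is $O(H^{2n})$.
Theorem~\ref{thm:char}(i) uses a variant of the conditioning of characters
introduced in \cite{HarperTypical}.

The simplest examples already show both cases of Theorem~\ref{thm:main}.

\begin{example}[Quadratic and cubic boxes]
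Let $k_1,k_2,k_3$ run over $[1,H]$. The first absolute moments of
$\sum f(k_1+k_2i)$ and $\sum f(k_1+k_2\sqrt2)$ are
$\asymp H(\log\log H)^{-1/4}$. That of $\sum f(k_1+k_2\sqrt[3]2)$ is
$\asymp H$, whereas that of $\sum f(k_1+k_2\sqrt[3]2+k_3\sqrt[3]4)$ is
$\asymp H^{3/2}(\log\log H)^{-1/4}$.
\end{example}

For positive generators, the model describes vertical averages of Dirichlet
polynomials.

\begin{example}[Barnes zeta sums]
Let $\omega_0,\ldots,\omega_n>0$ and $\BB=[0,1]^n$. Weyl's criterion gives
\[
 \lim_{T\to\infty}\frac1T\int_0^T
 \Big|\sum_{0\leq k_1,\ldots,k_n\leq H}
 (\omega_0+k_1\omega_1+\cdots+k_n\omega_n)^{-it}\Big|^{2q}dt=\E[|S(H)|^{2q}].
\]
Thus Helson's conjecture holds for a Barnes zeta function with rationally
independent periods if and only if $d=n$.
\end{example}

Individual character sums over boxes in finite fields have been studied since
Davenport--Lewis \cite{DL} (see, for instance, \cite{Konyagin}).
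Theorem~\ref{thm:char} bounds their typical size when the basis lifts to a
fixed number field.

\begin{example}[Boxes in finite fields]
Fix a monic polynomial of degree $n$ over $\Z$. Let $p$ be a prime modulo which
it is irreducible, and let $\theta\in\mathbb F_{p^n}$ be a root. For
$1\leq H\leq p$, we have
\[
 \E_\chi\Big[\Big|\sum_{1\leq k_1,\ldots,k_n\leq H}
 \chi(k_1+k_2\theta+\cdots+k_n\theta^{n-1})\Big|\Big]
 \ll\frac{H^{n/2}}{(\log\log(10\min\{H,p/H\}))^{1/4}}.
\]
Almost all of these sums are therefore $o(H^{n/2})$ when $H\to\infty$ and
$H=o(p)$.
\end{example}

\noindent\textit{Notation.}
Implied constants, and constants denoted by $c,c',c_0,c_1,\ldots$, may depend
on $\omega_0,\ldots,\omega_n$ and $\BB$, but never on $q$. We write $\Nm$ for
the absolute norm and $\|\cdot\|_s$ for the $L^s$ norm of a random variable,
and we put
\[
 x:=H^n,\qquad q_0:=1-\frac1{4n},\qquad D_q(y):=1+(1-q)\sqrt{\log\log y}.
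\]
For $0<q\leq1$, we use the concavity and sub-additivity of $u\mapsto u^q$
without comment.

\section{Preparation}

We use two known estimates for the Steinhaus Euler product
$F^{\Q}_y(s):=\prod_{p\leq y}(1-f(p)p^{-s})^{-1}$. Uniformly for large $y$,
$2/3\leq q\leq1$ and $1\leq V\leq(\log y)^{1/100}$, we have
\begin{align}
 \E\left[\left(\int_0^1|F^\Q_y(1/2+it)|^2dt\right)^q\right]
 &\ll\left(\frac{\log y}{D_q(y)}\right)^q,\label{eq:input-upper}\\
 \E\left[\left(\int_0^1|F^\Q_y(1/2+4V/\log y+it)|^2dt\right)^q\right]
 &\gg\left(\frac{\log y}{VD_q(y)}\right)^q.\label{eq:input-lower}
\end{align}
Both are due to Harper \cite[Sections~4--5]{HarperLow}. For these formulations,
see \cite[Proposition~1.2]{Hamdan} and the Steinhaus case of
\cite[Lemma~5.1]{Leung}.

To carry them over to prime ideals, we need the following version of
\cite[Lemmas~2.3--2.4]{Leung} with arbitrary frequencies.

\begin{lemma}\label{lem:compare}
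Given finitely many $\beta_j\in(0,2^{-1/2}]$ and $\lambda_j\in\R$, and
independent Steinhaus variables $z_j$, put
\[
 P(t):=\prod_j\frac{1-\beta_j^2}{|1-\beta_jz_je^{-i\lambda_jt}|^2},\qquad
 \mathcal K(t):=\sum_j\beta_j^2\cos(\lambda_jt).
\]
Define $P',\mathcal K'$ likewise from $\beta_j',\lambda_j'$. Suppose that
$\sum_j\beta_j^3$, $\sum_j\beta_j'^3$ and
$\sup_{|t|\leq1}|\mathcal K(t)-\mathcal K'(t)|$ are at most $c$. Then, uniformly
for $0<q\leq1$,
\[
 \E\left[\left(\int_0^1P(t)\,dt\right)^q\right]
 \asymp_c\E\left[\left(\int_0^1P'(t)\,dt\right)^q\right].
\]
\end{lemma}

\begin{proof}
Let $g_j$ be independent standard complex Gaussians. Fix $j$ and omit it from
the notation. Given a probability measure $\mu$ on $[0,1]$, put
$\widehat\mu=\int e^{-i\lambda t}d\mu(t)$ and
\[
 1+Y_1:=\int\frac{1-\beta^2}{|1-\beta ze^{-i\lambda t}|^2}\,d\mu(t),\qquad
 1+Y_2:=\int e^{2\beta\Re(ge^{-i\lambda t})-\beta^2}d\mu(t).
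\]
The variables $Y_1,Y_2$ are centered. They differ from
$2\beta\Re(z\widehat\mu)$ and $2\beta\Re(g\widehat\mu)$, respectively, by
$O(\beta^2)$ in $L^3$. Since
$(1+u)^q=1+qu+\binom q2u^2+O(|u|^3)$ for all $u\geq-1$, we obtain
\[
 \E[(1+Y_i)^q]=1+q(q-1)\beta^2|\widehat\mu|^2+O(\beta^3)\qquad(i=1,2).
\]
Both expectations are $\asymp1$, by H\"older's inequality in the form
\begin{equation}\label{eq:holder}
 \E[Y^q]\geq\E[Y]^{2-q}\,\E[Y^2]^{q-1}\qquad(Y\geq0).
\end{equation}
Their ratio is therefore $\exp(O(\beta^3))$, uniformly in $\mu$.

Now condition on all factors but the $j$th, take $\mu$ proportional to their
product, and replace the factors in succession. This gives
\[
 \E\left[\left(\int_0^1P(t)\,dt\right)^q\right]\asymp_c
 \E\left[\left(\int_0^1e^{\mathcal G(t)-\frac12\E[\mathcal G(t)^2]}dt
 \right)^q\right],\qquad
 \mathcal G(t):=2\sum_j\beta_j\Re(g_je^{-i\lambda_jt}),
\]
and similarly for $P'$. The covariance $2\mathcal K(t-t')$ of $\mathcal G$ is at
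most that of $\mathcal G'+\sqrt{2c}\,\mathcal N$, where $\mathcal N$ is an
independent standard real Gaussian. By Kahane's inequality \cite{Kahane}, the
Gaussian moment for $\mathcal G$ is at least $e^{-cq(1-q)}$ times that for
$\mathcal G'$. The lemma follows by symmetry.
\end{proof}

\begin{lemma}\label{lem:ideals}
Fix a number field and an integer $m\geq1$, and attach independent Steinhaus
variables $z_\fp$ to its prime ideals. Then \eqref{eq:input-upper} and
\eqref{eq:input-lower} remain valid with $F_y^\Q(s)$ replaced by
\[
 \prod_{\fp\nmid m,\ \Nm\fp\leq y}(1-z_\fp\Nm\fp^{-s})^{-1},
\]
and with $[0,1]$ replaced by any interval of a fixed positive length.
\end{lemma}

\begin{proof}
By the prime ideal theorem, the numbers of these prime ideals and of rational
primes of norm at most $u$ differ by $O(u/\log^2u)$. Partial summation gives
\[
 \sum_{\fp\nmid m,\ \Nm\fp\leq y}\Nm\fp^{-2\sigma-it}
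 -\sum_{p\leq y}p^{-2\sigma-it}\ll1\qquad(1/2\leq\sigma\leq1,\ |t|\leq1).
\]
We apply Lemma~\ref{lem:compare} with $\beta_\fp=\Nm\fp^{-\sigma}$ and
$\lambda_\fp=\log\Nm\fp$. The two normalizing products are comparable by the
case $t=0$. Other intervals are handled by stationarity in $t$ and
sub-additivity.
\end{proof}

From here to the end of Section~\ref{sec:lower}, we assume that $d=n$.
Multiplying all the $\omega_j$ by a nonzero constant does not change $|S(H)|$,
so we may suppose that they lie in $\OO$. Put
$\Gamma=\Z\omega_1+\cdots+\Z\omega_n$, and identify $\R^n$ with
$K_\infty:=K\otimes\R$ by means of $\omega_1,\ldots,\omega_n$. The sets $A(H)$
and $(\omega_0+\Gamma)\cap H\BB$ differ in $O(H^{n-1})$ elements. Hence
\begin{equation}\label{eq:shift}
 \|S(H)-S\|_2^2\ll x^{1-1/n},\qquad\text{where }
 S:=\sum_{a\in(\omega_0+\Gamma)\cap H\BB}f(a),
\end{equation}
and it suffices to study $S$ when $q\geq q_0$.

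Choose $m\geq2$ such that $m\OO\subseteq\Gamma$ and $R:=\OO[1/m]$ is a principal
ideal domain. Let $\Sigma$ consist of the infinite places and those dividing
$m$, and put
\[
 K_m:=\prod_{\fp\mid m}K_\fp,\qquad\OO_m:=\prod_{\fp\mid m}\OO_\fp,\qquad
 K_\Sigma:=K_\infty\times K_m,\qquad|g|:=\prod_{v\in\Sigma}|g|_v,
\]
with absolute values normalized as in the product formula. Then $|a|=\#(R/aR)$
for nonzero $a\in R$. We choose the Haar measure $dg$ on $K_\Sigma$ for which
the lattice $R$ has covolume one, and put $d^\times g=dg/|g|$. Elements of
$K_\infty^\times$, such as $H$, act only on the first factor, so that $|H|=x$.

Let $\Phi$ be the indicator function of $\BB\times\overline{\omega_0+\Gamma}$,
the closure being taken in $\OO_m$. It is invariant under multiplication by
$U:=1+m\OO_m$, and there is $c_0\geq1$ such that $\Phi(g)=0$ for $|g|>c_0$. We
have
\[
 S=\sqrt x\,\Theta(1/H),\qquad\text{where }
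 \Theta(g):=|g|^{1/2}\sum_{a\in R}f(a)\Phi(ag).
\]

Put $G:=K_\Sigma^\times/U$, $\Lambda:=R^\times$ and $\CC:=G/\Lambda$. By the
unit theorem, $\Lambda$ is discrete in $G$, and the kernel of $|\cdot|$ in $\CC$
is compact. Thus every $\Lambda$-orbit contains an element $g$ with
$|g|_v\asymp1$ for $v\mid m$ and with all Archimedean coordinates of modulus
$\asymp|g|^{1/n}$. We call such elements \textit{reduced}.

Let $\pi$ run through a set of reduced generators of the nonzero prime ideals
of $R$, and let $\Lambda_y$ be the group generated by $\Lambda$ and the $\pi$
with $|\pi|\leq y$. The $f(\pi)$ are independent Steinhaus variables, and they
are independent of $f|_\Lambda$. We write $\Theta_y$ for the part of $\Theta$
with $a\in\Lambda_y$.

\begin{lemma}\label{lem:lattice}
Let $g,g'\in K_\Sigma^\times$ and $h=\prod_{v\in\Sigma}\max\{|g|_v,|g'|_v\}$.
Uniformly for $1-1/n\leq\sigma\leq1$, we have
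\[
 \sum_{a\in R\setminus\{0\}}\Phi(ag)\Phi(ag')
 =\int_{K_\Sigma}\Phi(ag)\Phi(ag')\,da+O(h^{-\sigma}),
\]
and the integral is $O(1/h)$.
\end{lemma}

\begin{proof}
We may multiply $g$ and $g'$ by a common element of $\Lambda$. We may therefore
assume that the element formed from the larger coordinate at each place is
reduced. The conditions at the finite places then confine $a\in R$ to a union
of cosets of $m^c\OO$ in $m^{-c}\OO$, for a fixed integer $c$. The conditions at
infinity define a convex subset of a ball of radius $O(h^{-1/n})$ about the
origin. If $h\leq1$, counting lattice points in this convex set gives the error
term $O(h^{-1+1/n})$. If $h>1$, the sum and the integral are both $O(1/h)$, the
sum being empty for large $h$.
\end{proof}

We next express mean squares of $\Theta_y$ through Euler products. For
$\xi\in\widehat G$ and $\Re(s)>0$, put $\xi_t:=\xi|\cdot|^{-it}$ and
\[
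 F_y(\xi,s):=\prod_{|\pi|\leq y}\left(1-\frac{f(\pi)\xi(\pi)}{|\pi|^s}\right)^{-1},
 \qquad Z(\xi,s):=\int_G\Phi(g)\overline{\xi(g)}|g|^s\,d^\times g.
\]
The integral is a Tate integral and converges absolutely. In both functions,
replacing $\xi$ by $\xi_t$ is the same as replacing $s$ by $s+it$. The set
\[
 \XX:=\{\xi\in\widehat G:\xi|_\Lambda=\overline f|_\Lambda\}
\]
is a coset of $\widehat\CC$, and we equip it with the Haar measure dual to that
of $\CC$. It is a countable disjoint union of lines $\{\xi_t:t\in\R\}$, on each
of which the measure is a fixed multiple of $dt$. Since $f|_\Lambda$ is Haar
distributed on $\widehat\Lambda=\widehat G/\widehat\CC$, we have
\begin{equation}\label{eq:weil}
 \E\left[\int_\XX\phi(\xi)\,d\xi\right]=\int_{\widehat G}\phi(\xi)\,d\xi
\end{equation}
for every measurable function $\phi\geq0$.

\begin{lemma}\label{lem:parseval}
For $\alpha\geq0$, we have
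\[
 J_y(\alpha):=\int_\CC|\Theta_y(g)|^2|g|^{2\alpha}d^\times g
 =\int_\XX|F_y(\xi,1/2+\alpha)Z(\xi,1/2+\alpha)|^2d\xi.
\]
Moreover, with $\zeta_y:=\prod_{|\pi|\leq y}(1-1/|\pi|)^{-1}\asymp\log y$, we
have
\[
 M_y:=\frac{J_y(0)}{\zeta_y}=\sum_{u\in\Lambda_y}f(u)\rho(u),\qquad
 \rho(u):=\int_{K_\Sigma}\Phi(bg)\Phi(b'g)\,dg,
\]
where $u=b'/b$ with $b,b'$ coprime in $R$.
\end{lemma}

\begin{proof}
For $\varepsilon\in\Lambda$, we have
$\Theta_y(\varepsilon g)=\overline{f(\varepsilon)}\Theta_y(g)$. Hence
$|\Theta_y|$ is a function on $\CC$, and so is $\Theta_y\overline\xi$ for
$\xi\in\XX$. Unfolding the sum over $\Lambda$ gives, with absolute convergence,
\[
 \int_\CC\Theta_y(g)\overline{\xi(g)}|g|^\alpha d^\times g
 =\sum_{a\in(R\cap\Lambda_y)/\Lambda}\frac{f(a)\xi(a)}{|a|^{1/2+\alpha}}\,
 Z(\xi,1/2+\alpha).
\]
The first identity is now Plancherel's theorem on $\CC$. For the second, expand
$|\Theta_y|^2$ as a sum over pairs $(ab,ab')$ with $b,b'$ coprime, and unfold in
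the same way. Each $\Lambda$-orbit of pairs contributes
$f(b'/b)\rho(b'/b)/|a|$, and the sum of $1/|a|$ over
$(R\cap\Lambda_y)/\Lambda$ is $\zeta_y$.
\end{proof}

Finally, we state Mitsui's prime number theorem \cite{Mitsui}. Fix a coset
$\mathfrak c$ of $U$ in $K_m^\times$. There are $c,c'>0$ such that, for $Y\geq2$
and every convex open set $\mathcal D\subset K_\infty$ contained in the ball of
radius $Y$ about the origin,
\begin{equation}\label{eq:mitsui}
 \sum_{\varpi\in\mathcal D\times\mathfrak c}\log|\varpi|
 =c\vol(\mathcal D)+O\big(Y^ne^{-c'\sqrt{\log Y}}\big),
\end{equation}
where $\varpi$ runs over all prime elements of $R$. The elements counted are
the prime elements of a fixed fractional ideal in a fixed reduced residue
class. See \cite[Section~3.1]{Kai} for this form of the theorem, in which the
term from a Siegel zero is absorbed because the modulus is fixed.

\section{The upper Euler-product estimate}

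The group $G$ is the product of $K_\infty^\times$ and a finitely generated
discrete group. Let $\|\xi\|$ denote the Euclidean norm of the differential of
$\xi\in\widehat G$ at the identity. For $Q\geq1$, the set $\{\|\xi\|\leq Q\}$ is
compact and has measure $O(Q^n)$. Put
\[
 w(\xi):=|Z(\xi,1/2)|^2,\qquad w^*(\xi):=\sup_{|t|\leq1}w(\xi_t).
\]
These functions are bounded, and they decay on average.

\begin{lemma}\label{lem:decay}
Uniformly for $Q\geq1$ and $q_0\leq q\leq1$, we have
\[
 \int_{\|\xi\|>Q}w^*(\xi)\,d\xi\ll Q^{-1/2},\qquad
 \int_{\widehat G}w^*(\xi)^q\,d\xi\ll1.
\]
\end{lemma}

\begin{proof}
For $j=0,1$, put $\Psi_j(g)=\Phi(g)|g|^{1/2}(\log|g|)^j$. Its Fourier transform
on $G$ is $\partial_s^jZ(\xi,1/2)$. Let $\gamma=\exp v$ with $v\in K_\infty$ of
Euclidean norm at most $\delta\leq1$. If $\Phi(\gamma g)\neq\Phi(g)$, then the
Archimedean part of $g$ lies within $O(\delta)$ of the boundary of $\BB$. By
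convexity, such $g$ form a bounded set of measure $O(\delta)$ in $K_\Sigma$.
Since $\log|g|$ is locally in $L^4(K_\Sigma)$, the Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq:modulus}
 \int_G|\Psi_j(\gamma g)-\Psi_j(g)|^2d^\times g\ll\delta^{1-j/2}
 \qquad(j=0,1).
\end{equation}
Take $\delta=1/Q$. If $\|\xi\|>Q$, the mean of $|\xi(\exp v)-1|^2$ over these
$v$ is $\gg1$. Plancherel's theorem therefore yields
\[
 \int_{\|\xi\|>Q}\big(|Z(\xi,1/2)|^2+|\partial_sZ(\xi,1/2)|^2\big)d\xi
 \ll Q^{-1/2}.
\]
The first assertion follows, because $\|\xi_t\|=\|\xi\|+O(|t|)$ and
\[
 w^*(\xi)\ll\int_{-1}^1\big(|Z(\xi_t,1/2)|^2+|\partial_sZ(\xi_t,1/2)|^2\big)dt.
\]
By H\"older's inequality, the range $Q<\|\xi\|\leq2Q$ contributes
$\ll Q^{n(1-q)-q/2}\leq Q^{-1/8}$ to the second integral. We sum over dyadic
$Q$.
\end{proof}

\begin{proposition}\label{prop:mass-upper}
Uniformly for large $y$ and $q_0\leq q\leq1$, we have
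$\E[M_y^q]\ll D_q(y)^{-q}$.
\end{proposition}

\begin{proof}
Condition on $f|_\Lambda$, which fixes $\XX$, and divide $\XX$ into segments
$\{\xi_t:0\leq t<1\}$. On such a segment, we have
$\sup_tw(\xi_t)^q\leq\int_0^1w^*(\xi_t)^qdt$. The variables $f(\pi)\xi(\pi)$ are
independent Steinhaus variables, so Lemmas~\ref{lem:ideals}
and~\ref{lem:parseval} give
\[
 \E\big[J_y(0)^q\,\big|\,f|_\Lambda\big]
 \ll\left(\frac{\log y}{D_q(y)}\right)^q\int_\XX w^*(\xi)^q\,d\xi.
\]
The last integral has bounded expectation, by \eqref{eq:weil} and
Lemma~\ref{lem:decay}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Upper bound for $d=n$}

We now show that $M_y$ approximates the conditional variance
\[
 W_y:=x^{-1}\,\E\big[|S|^2\,\big|\,f|_{\Lambda_y}\big].
\]
Let $h(u):=\prod_v\max\{1,|u|_v\}$ be the height of $u\in K^\times$, the product
being over all places. It satisfies $h(uu')\leq h(u)h(u')$ and $h(1/u)=h(u)$.

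\begin{lemma}\label{lem:variance}
Suppose that $\ell:=\log y$ is large and $\ell^2\leq\log x$. Then
\[
 \|M_y\|_2\ll\ell,\qquad\|W_y-M_y\|_2\ll\ell e^{-\ell}.
\]
\end{lemma}

\begin{proof}
Put $\sigma=1-1/\ell$. Write $u=b'/b$ with $b,b'$ coprime in $R$, so that
$h(u)=\prod_{v\in\Sigma}\max\{|b|_v,|b'|_v\}$. The pairs of nonzero elements of
$R$ with ratio $u$ are the pairs $(ab,ab')$. Apply Lemma~\ref{lem:lattice} to
$b/H$ and $b'/H$. It shows that $\rho(u)\ll1/h(u)$, and that the coefficient of
$f(u)$ in $|S|^2/x$ is
\[
 \rho(u)+O(x^{\sigma-1}h(u)^{-\sigma}).
\]
Conditioning on $f|_{\Lambda_y}$ retains exactly the terms with $u\in\Lambda_y$.
The $f(u)$ are orthonormal and $x^{\sigma-1}\leq e^{-\ell}$, so it suffices to
prove that $\sum_{u\in\Lambda_y}h(u)^{-2\sigma}\ll\ell^2$.

The product formula gives $h(u)^2=\prod_v\exp\big|\log|u|_v\big|$. The
logarithmic embedding of $\Lambda$ in $\R^\Sigma$ has finite kernel and discrete
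image. Hence the factors at $v\in\Sigma$ contribute $O(1)$ when summed over any
coset of $\Lambda$, and
\[
 \sum_{u\in\Lambda_y}h(u)^{-2\sigma}
 \ll\prod_{|\pi|\leq y}\Big(1+2\sum_{j\geq1}|\pi|^{-j\sigma}\Big)\ll\ell^2
\]
by Mertens' estimates for $K$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $d=n$, then $\E[|S(H)|^{2q}]\ll(x/D_q(x))^q$ uniformly for large $H$ and
$0\leq q\leq1$.
\end{proposition}

\begin{proof}
Take $\log y=\sqrt{\log x}$, so that $D_q(y)\asymp D_q(x)$. For $q\geq q_0$,
Proposition~\ref{prop:mass-upper} and Lemma~\ref{lem:variance} give
\[
 x^{-q}\,\E[|S|^{2q}]\leq\E[W_y^q]\leq\E[M_y^q]+\|W_y-M_y\|_2^q\ll D_q(x)^{-q},
\]
and we apply \eqref{eq:shift}. For $q\leq q_0$, we have
$D_q(x)\asymp\sqrt{\log\log x}$, and the estimate follows from the case $q=q_0$
by Jensen's inequality.
\end{proof}

\section{The lower Euler-product estimate}

By positivity, a single short segment of $\XX$ is enough for the lower bound.

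\begin{lemma}\label{lem:mass-lower}
Uniformly for large $y$, $q_0\leq q\leq1$ and $1\leq V\leq(\log y)^{1/100}$, we
have
\[
 \E[J_y(4V/\log y)^q]\gg\left(\frac{\log y}{VD_q(y)}\right)^q.
\]
\end{lemma}

\begin{proof}
The function $Z$ is continuous and $Z(1,1/2)>0$. Hence there are $c>0$ and an
open neighborhood $\mathcal U$ of the trivial character such that
\[
 |Z(\xi_t,1/2+\alpha)|\gg1\qquad(\xi\in\mathcal U,\ 0\leq t\leq c,\
 0\leq\alpha\leq c).
\]
The restriction map $\widehat G\to\widehat\Lambda$ is open, so $\XX$ meets
$\mathcal U$ with a fixed positive probability. Condition on any $f|_\Lambda$
for which this happens, and choose $\xi\in\XX\cap\mathcal U$.
Lemma~\ref{lem:parseval} gives
\[
 J_y(\alpha)\gg\int_0^c|F_y(\xi,1/2+\alpha+it)|^2dt\qquad(0\leq\alpha\leq c),
\]
and we apply Lemma~\ref{lem:ideals}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Lower bound for $d=n$}
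\label{sec:lower}

As in \cite[Propositions~3--4]{HarperLow}, we use the large primes to bound the
moment below by a mean square of shorter sums. Here the mean square is taken
over a part of $\CC$, namely
\[
 I_x:=\int_{\{g\in\CC:\ |g|\geq x^{-1/3}\}}|\Theta(g)|^2\,d^\times g.
\]

\begin{lemma}\label{lem:large-primes}
Uniformly for large $x$ and $q_0\leq q\leq1$, we have
\[
 \E[I_x^q]\ll\left(\frac{\log x}x\right)^q\E[|S|^{2q}]+1.
\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of $\pi$ with $x^{3/5}<|\pi|\leq2c_0x$. Every term
of $S$ has $|a|\leq c_0x$, so it has at most one prime factor in $\mathcal P$,
counted with multiplicity. With $y=x^{3/5}$, we therefore have
\[
 \frac S{\sqrt x}=\Theta_y(1/H)
 +\sum_{\pi\in\mathcal P}\frac{f(\pi)}{\sqrt{|\pi|}}\,\Theta(\pi/H),
\]
where $\Theta_y(1/H)$ and the $\Theta(\pi/H)$ depend only on $f|_{\Lambda_y}$.
Given $f|_{\Lambda_y}$, the fourth absolute moment of this sum is at most twice
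the square of the second. Thus \eqref{eq:holder} gives
\begin{equation}\label{eq:khintchine}
 \E[|S|^{2q}]\gg x^q\,\E[\mathcal W^q],\qquad
 \mathcal W:=\sum_{\pi\in\mathcal P}\frac{|\Theta(\pi/H)|^2}{|\pi|}.
\end{equation}

Let $\Omega\subset K_\infty$ be the ball of radius $\delta=1/\log x$ about $1$,
and let $\mu$ be the Haar measure of $G$ restricted to $\Omega$ and normalized
to have mass one. Put
\begin{align*}
 \mathcal M&:=\sum_{\pi\in\mathcal P}\frac1{|\pi|}
   \int|\Theta(\gamma\pi/H)|^2d\mu(\gamma),\\
 \mathcal R&:=\sum_{\pi\in\mathcal P}\frac1{|\pi|}
   \int|\Theta(\gamma\pi/H)-\Theta(\pi/H)|^2d\mu(\gamma),
\end{align*}
so that $\mathcal M\leq2\mathcal W+2\mathcal R$. For $\gamma\in\Omega$, we
expand the square and use orthogonality, Lemma~\ref{lem:lattice} with
$\sigma=1-1/n$, and \eqref{eq:modulus}. We obtain
\[
 \E[|\Theta(\gamma g)-\Theta(g)|^2]
 =\int_G|\Psi_0(\gamma a)-\Psi_0(a)|^2d^\times a+O(|g|^{1/n})
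 \ll\delta+|g|^{1/n}.
\]
Consequently,
\[
 \E[\mathcal R]\ll\sum_{\pi\in\mathcal P}\frac{\delta+(|\pi|/x)^{1/n}}{|\pi|}
 \ll\frac1{\log x}.
\]

Interchanging the sum and the integral gives
\[
 \mathcal M\gg\delta^{-n}\int_\CC|\Theta(g)|^2
 \sum_{\substack{\pi\in\mathcal P\\gH\in\pi\Omega\Lambda}}\frac1{|\pi|}\,
 d^\times g.
\]
Suppose that $x^{-1/3}\leq|g|\leq c_0$, and put $X=|gH|\in[x^{2/3},c_0x]$.
Choose a reduced representative of $gH$. Its finite part is one of finitely
many cosets of $U$. The Archimedean part of $gH\Omega^{-1}$ contains a ball of
volume $\gg\delta^nX$ within distance $O(X^{1/n})$ of the origin. By
\eqref{eq:mitsui}, the set $gH\Omega^{-1}$ contains $\gg\delta^nX/\log x$ prime
elements $\varpi$, all with $|\varpi|\sim X$. No two of them are associates,
since $\Lambda$ is discrete. The inner sum is therefore $\gg\delta^n/\log x$.
As $\Theta(g)=0$ for $|g|>c_0$, it follows that $\mathcal M\gg I_x/\log x$.
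Together with \eqref{eq:khintchine} and the bound for $\E[\mathcal R]$, this
proves the lemma.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main} for $d=n$]
Let $V\geq1$ be a constant and put $\alpha=4V/\log x$. For $|g|\geq x^{-1/3}$,
we have $\Theta_x(g)=\Theta(g)$, while $|g|^{2\alpha}\leq e^{-2V}$ otherwise.
For large $x$, it follows that
\[
 J_x(\alpha)\leq2I_x+e^{-2V}J_x(0).
\]
For $q\geq q_0$, Lemma~\ref{lem:mass-lower} and
Proposition~\ref{prop:mass-upper} then give
\[
 \E[I_x^q]\geq\big(cV^{-q}-c'e^{-2Vq}\big)\left(\frac{\log x}{D_q(x)}\right)^q,
\]
where $c,c'>0$ do not depend on $V$. We fix $V$ sufficiently large.
Lemma~\ref{lem:large-primes} and \eqref{eq:shift} now yield
$\E[|S(H)|^{2q}]\gg(x/D_q(x))^q$ for $q_0\leq q\leq1$.

Next, combine this lower bound at $q=q_0$ with Proposition~\ref{prop:upper} at
$q=(1+q_0)/2$. H\"older's inequality shows that
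$|S(H)|^2\gg x/\sqrt{\log\log x}$ with probability $\gg1$, which gives the lower
bound for $q\leq q_0$. Since $D_q(x)\asymp D_q(H)$, the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: The case $d>n$}

When the degree exceeds the rank, half of the progression satisfies few
multiplicative relations.

\begin{proposition}\label{prop:energy}
If $d>n$ and $H$ is large, there is a set $A'\subseteq A(H)\setminus\{0\}$ with
$\#A'\gg H^n$ in which the equation $a_1a_2=a_3a_4$ has $O(H^{2n})$ solutions.
\end{proposition}

As in \cite{Chang}, we begin by passing to algebraic generators.

\begin{lemma}\label{lem:specialize}
It suffices to prove Proposition~\ref{prop:energy} when $d<\infty$,
$\omega_1\in\N$ and all the $\omega_j$ lie in $\OO$.
\end{lemma}

\begin{proof}
Rescale so that $\omega_1=1$, and let $\mathcal E$ be the $\Q$-span of the
products $\omega_i\omega_j$ with $0\leq i,j\leq n$. If $\dim\mathcal E=n$, then
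the span of $\omega_1,\ldots,\omega_n$ contains $\omega_0$ and is closed under
multiplication, so it is a field and $d=n$. The converse is clear. Hence $d>n$
if and only if $\dim\mathcal E>n$.

It is therefore enough to find a homomorphism from
$\mathcal A:=\Q[\omega_0,\ldots,\omega_n]$ to $\overline\Q$ that is injective on
$\mathcal E$. Such a map preserves the rank, the inequality $d>n$, and the
solutions of $a_1a_2=a_3a_4$, and we may then clear denominators.

By Noether normalization, $\mathcal A$ is finite over a polynomial ring
$\Q[t_1,\ldots,t_l]$. The norm to $\Q(t_1,\ldots,t_l)$ of a nonzero
$a\in\mathcal E$ is a nonzero polynomial, and it is divisible by $a$ in
$\mathcal A$. Its degree is bounded independently of $a$, since $\mathcal E$ is
finite dimensional. Send $t_1,\ldots,t_l$ to algebraic numbers, each of
sufficiently large degree over the field generated by its predecessors. Then
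none of these norms vanishes. By integrality, this map extends to $\mathcal A$,
and the extension is injective on $\mathcal E$.
\end{proof}

We assume the conditions of Lemma~\ref{lem:specialize} in what follows. The
next lemma is an instance of Ekedahl's sieve \cite{Ekedahl}.

\begin{lemma}\label{lem:good}
There is a constant $C$ such that, for large $H$, at least half of the elements
$a\in A(H)$ satisfy
\[
 \Nm a\geq H^d/C\qquad\text{and}\qquad[\OO:\Z+a\OO]\leq C.
\]
\end{lemma}

\begin{proof}
For $a=\omega_0+\sum_jk_j\omega_j$, let $N(k)$ be the field norm of $a$, and let
$\Delta(k)$ be the discriminant of its characteristic polynomial. These are
integer polynomials in $k$. The polynomial $N$ has degree $d$ in $k_1$, with
leading coefficient $\omega_1^d$. The polynomial $\Delta$ is nonzero because
the $\omega_j$ generate $K$, and it is independent of $k_1$ because
$\omega_1\in\Z$.

Given $k_2,\ldots,k_n$, there are $O(1+HC^{-1/d})$ values of $k_1$ with
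$|N(k)|<H^d/C$. This deals with the first condition. For $a\neq0$, the index in
the second condition divides both $N(k)$ and $\Delta(k)$, since $\Z+a\OO$
contains $a\OO$ and $\Z[a]$. We bound the primes dividing it in three ranges,
with $z$ a large constant.

For a prime $z<p\leq H$, the polynomials $N$ and $\Delta$ have $O(p^{n-2})$
common zeros modulo $p$. These primes therefore account for $O(H^n/z)$ points
$k$ in all. For $p>H$, discard the $O(H^{n-1})$ points with $\Delta(k)=0$. Each
remaining choice of $k_2,\ldots,k_n$ determines $O(1)$ primes $p>H$ dividing
$\Delta(k)$, and each of these divides $N(k)$ for $O(1)$ values of $k_1$. This
accounts for another $O(H^{n-1})$ points.

Finally, let $p\leq z$. Given $k_2,\ldots,k_n$, the congruence
$N(k)\equiv0\pmod{p^j}$ holds for a proportion $O(p^{-j/d})$ of the residues
$k_1$. Choosing first $z$ and then $j$ large, we find that the index divides
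$\prod_{p\leq z}p^j$ for all but an arbitrarily small proportion of $A(H)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Let $A'$ be the set given by Lemma~\ref{lem:good}. For an ideal $\fu$ dividing
some element of $A'$, put $T_\fu=(\Nm\fu)^{1/d}\ll H$ and
$\nu(\fu)=\#(A(H)\cap\fu)$. As before, let $\Gamma=\sum_{j\geq1}\Z\omega_j$.
The order of $\omega_1$ in the additive group $\OO/\fu$ is at least
\[
 \frac{[\Z+\fu:\fu]}{\omega_1}\geq\frac{\Nm\fu}{C\omega_1}.
\]
Hence $\Gamma\cap\fu$ has index $\gg T_\fu^d$ in $\Gamma$. Its nonzero vectors
have length $\gg T_\fu$, because their norms are multiples of $\Nm\fu$. Let
$\lambda_1,\ldots,\lambda_n$ be its successive minima. Differences of elements
of $A(H)\cap\fu$ lie in this lattice, so Minkowski's second theorem gives
\begin{equation}\label{eq:nu}
 \nu(\fu)\ll\prod_{j\leq n}\left(1+\frac H{\lambda_j}\right)
 \ll\left(\frac H{T_\fu}\right)^{n-1}+\frac{H^n}{T_\fu^d}
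 \leq\left(\frac H{T_\fu}\right)^n\left(\frac{T_\fu}H+\frac1{T_\fu}\right).
\end{equation}
The hypothesis $d>n$ enters in the last step.

If $a_1a_2=a_3a_4$ in $A'$, then $a_1\OO=\fu\fv$ with $a_3\in\fu$ and
$a_4\in\fv$. Since $T_\fu T_\fv\asymp H$, we have
$\nu(\fu)\nu(\fv)\ll H^n(T_\fu^{-1}+T_\fv^{-1})$. By symmetry, the number of
solutions is
\[
 \ll H^n\sum_{a\in A'}\sum_{\fu\mid a}(\Nm\fu)^{-1/d}.
\]
If $\Nm\fu\leq H$, then \eqref{eq:nu} gives $\nu(\fu)\ll H^n/\Nm\fu$, so these
ideals contribute $O(H^n\zeta_K(1+1/d))$ to the double sum. By the divisor
bound, the others contribute $O(H^{n-1/(2d)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d>n$ and of
Theorem~\ref{thm:char}\textup{(ii)}]
Put $S'=\sum_{a\in A'}f(a)$. Orthogonality and Proposition~\ref{prop:energy}
give $\|S(H)\|_2\ll\sqrt x$ and
\[
 x\ll\#A'=\E[S(H)\overline{S'}]\leq\|S(H)\|_{4/3}\|S'\|_4
 \ll\sqrt x\,\|S(H)\|_{4/3}.
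\]
By H\"older's inequality, $|S(H)|\gg\sqrt x$ with probability $\gg1$. Together
with the second moment, this proves both bounds for all $0\leq q\leq1$.

In Theorem~\ref{thm:char}(ii), the integers $a_1$, $a_1-a_2$ and
$a_1a_2-a_3a_4$ have norm $O(H^{2d})$, so they lie in $\fq$ only if they vanish.
The same argument therefore applies to $\chi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:char}\textup{(i)}}

We return to the case $d=n$ and to the notation of
Sections~2--\ref{sec:lower}. Following \cite{HarperTypical}, we condition on a
small number of prime sums instead of on all the small primes. We observe these
sums through a noise whose density has compactly supported Fourier transform.
For $B>0$ and $z\in\R^k$, put
\[
 \kappa(z):=\prod_{j\leq k}\frac{\sin^2(Bz_j/2)}{\uppi B z_j^2/2},
\]
\def\uppi{\boldsymbol\pi}%
where the constant is chosen so that $\kappa$ is a probability density. Its
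Fourier transform is bounded by one and supported in $[-B,B]^k$. By a
\textit{trigonometric polynomial of height at most $T$}, we mean a finite linear
combination of the $f(u)$ with $h(u)\leq T$.

\begin{lemma}\label{lem:observe}
Let $\ell=\log y$ be large. There are $k,B\in[1,\ell^{O(1)}]$ and a vector
$\mathbf X=(X_1,\ldots,X_k)$ of real trigonometric polynomials in
$f|_{\Lambda_y}$, of height at most $\exp(2\ell^3)$, with the following
properties. We have $\|X_j\|_s\ll\sqrt{s\ell}$ for all $s\geq1$. If
$\mathbf e$ has density $\kappa$ and is independent of $f$, then
\[
 \mathbb P\big(\max_j|e_j|>1\big)\ll\ell^{-4},\qquad
 \big\|M_y-\E[M_y\mid\mathbf X+\mathbf e]\big\|_1\ll1/\ell.
\]
\end{lemma}

\begin{proof}
The group $\widehat G$ is a Lie group whose identity component consists of the
characters $\prod_{v\in\Sigma}|\cdot|_v^{it_v}$. We fix an invariant Riemannian
metric on it. Put $P(\xi)=|F_y(\xi,1/2)|^2/\zeta_y$, so that
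$M_y=\int_\XX Pw\,d\xi$ and $\E[P(\xi)\mid f|_\Lambda]=1$. Put also
\[
 X(\xi):=2\Re\sum_{|\pi|\leq y}\sum_{j\leq\ell^2}
 \frac{f(\pi)^j\xi(\pi)^j}{j|\pi|^{j/2}}=\log(\zeta_yP(\xi))+O(e^{-\ell}).
\]

Let $Q=\ell^{10}$. For a sufficiently large constant $c_1$, we claim that
\begin{equation}\label{eq:good-event}
 \int_{\substack{\xi\in\XX\\\|\xi\|>Q/2}}Pw\,d\xi\leq\frac1\ell,\qquad
 \int_{\substack{\xi\in\XX\\\|\xi\|\leq Q}}P\,d\xi\leq\ell^{c_1},\qquad
 \sup_{\|\xi\|\leq2Q}|\nabla X(\xi)|\leq\ell^{c_1}
\end{equation}
outside an event of probability $O(\ell^{-4})$. The first two bounds follow from
\eqref{eq:weil}, Lemma~\ref{lem:decay} and Markov's inequality. Since $\pi$ is
reduced, we have $\log|\pi|_v\ll\ell$ for $v\in\Sigma$. Every derivative of $X$
of fixed order therefore has second moment at most $\ell^{O(1)}$. The third
bound follows from Sobolev's inequality on $\{\|\xi\|\leq3Q\}$ and Markov's
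inequality.

Put $\eta=\ell^{-2c_1-1}$, and choose an $\eta$-net of $\{\|\xi\|\leq Q\}$ with
$\ell^{O(1)}$ points. Let $\mathbf X$ consist of the values of $X$ on this net,
together with the real and imaginary parts of $f$ at a fixed finite set of
generators of $\Lambda$. The height bound holds because $h(\pi)\ll|\pi|$. The
moment bound follows from Hoeffding's inequality, since $X(\xi)$ is a sum of
independent centered variables of size $O(|\pi|^{-1/2})$. Take
$B=k\ell^4/\eta$. Then $\max_j|e_j|\leq\eta$ outside an event of probability
$\ll k/(B\eta)=\ell^{-4}$.

Let $(f',\mathbf e')$ be a conditionally independent copy of $(f,\mathbf e)$
given $\mathbf X+\mathbf e$, and use primes for the objects attached to it.
Outside an event of probability $O(\ell^{-4})$, both copies satisfy
\eqref{eq:good-event} and $\max_j|X_j-X_j'|\leq2\eta$. In that case,
$f|_\Lambda$ and $f'|_\Lambda$ are $O(\eta)$ apart. As
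$\widehat G\to\widehat\Lambda$ is a submersion, we have $\XX'=\tau\XX$ for some
$\tau\in\widehat G$ within $O(\eta)$ of the identity. For $\|\xi\|\leq Q$,
comparison with a nearby point of the net gives
\[
 P'(\tau\xi)=P(\xi)\big(1+O(\eta\ell^{c_1})\big).
\]
Moreover, $w(\tau\xi)=w(\xi)+O(\eta)$, because $\Psi_0(g)\log|g|_v$ is
integrable on $G$ for each $v\in\Sigma$. Hence the part of $M_y$ with
$\|\xi\|\leq Q$ and the corresponding translated part of $M_y'$ differ by
$O(\eta\ell^{2c_1})=O(1/\ell)$. The remaining parts are at most $1/\ell$ by
\eqref{eq:good-event}.

On the exceptional event, we use the Cauchy--Schwarz inequality and
$\|M_y\|_2\ll\ell$. Altogether,
\[
 \big\|M_y-\E[M_y\mid\mathbf X+\mathbf e]\big\|_1\leq\E[|M_y-M_y'|]\ll1/\ell.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}\textup{(i)}]
Distinct elements of $\fq$ are $\gg r^{1/n}\geq H$ apart, so the second moment
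of the character sum is $O(x)$. We may therefore assume that $L$ is large and,
by Jensen's inequality, that $q_0\leq q<1$.

If $u\in K^\times$ satisfies $u\equiv1\pmod\fq$ and $u\neq1$, the product formula
for $u-1$ gives $r\leq2^nh(u)$. For $\fq$-adic units $u$, it follows that
\begin{equation}\label{eq:orth}
 \E_\chi[\chi(u)]=\E[f(u)]\qquad\text{whenever }h(u)<2^{-n}r.
\end{equation}
The nonzero terms of $S(H)$ and $S$ have norm $O(x)$, so they are prime to
$\fq$, and their ratios have height $O(x)$. Thus \eqref{eq:shift} also holds for
$\chi$. It remains to prove that $\E_\chi[Y^q]\ll D_q(L)^{-q}$, where
$Y:=|S|^2/x$. Here and below, $f$ is replaced by $\chi$ inside $\E_\chi$.

Apply Lemma~\ref{lem:observe}, and let $s$ be the least even integer exceeding
$(kB\ell)^2$. Then $s\leq\ell^{c_2}$ for a constant $c_2>0$, and we choose
$\ell=(\log L)^{1/(c_2+4)}$. This ensures that
\[
 \ell^2\leq\log x,\qquad\exp(2s\ell^3)\leq\sqrt L,\qquad D_q(y)\asymp D_q(L),
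\]
and that all elements of $\Lambda_y$ are $\fq$-adic units. For $j=0,1$ and
$z\in\R^k$, put
\[
 \phi_j(z):=\E[Y^j\kappa(z-\mathbf X)],\qquad
 \psi_j(z):=\E_\chi[Y^j\kappa(z-\mathbf X)].
\]
These functions are nonnegative, and $\int\phi_j=\int\psi_j\ll1$. We claim that
\begin{equation}\label{eq:l1}
 \int_{\R^k}|\phi_j(z)-\psi_j(z)|\,dz\ll1/\ell\qquad(j=0,1).
\end{equation}

Let $v\in[-B,B]^k$. For $0\leq l\leq s$, the trigonometric polynomial
$Y^j(v\cdot\mathbf X)^l$ has height $O(x\sqrt L)=O(r/\sqrt L)$, so its two
averages agree by \eqref{eq:orth}. Lemma~\ref{lem:variance} gives
$\|W_y\|_2\ll\ell$. By Taylor's theorem, conditioning on $f|_{\Lambda_y}$, and
the Cauchy--Schwarz inequality, we obtain
\[
 \big|\E[Y^je^{iv\cdot\mathbf X}]-\E_\chi[Y^je^{iv\cdot\mathbf X}]\big|
 \leq\frac{2\,\E[Y^j(v\cdot\mathbf X)^s]}{s!}
 \ll\ell\big(ckB\sqrt{\ell/s}\big)^s\ll e^{-s}.
\]
Fourier inversion now gives $\phi_j-\psi_j\ll B^ke^{-s}$ pointwise. Hence the
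cube $[-k\ell^3,k\ell^3]^k$ contributes $O(1/\ell)$ to \eqref{eq:l1}. By
Chebyshev's inequality, $\mathbf X+\mathbf e$ lies outside this cube with
probability $O(\ell^{-4})$. The mass of $\phi_j$ outside the cube is therefore
$\ll(1+\|W_y\|_2)\ell^{-2}\ll1/\ell$. The same bound follows for $\psi_j$,
because the total masses agree. This proves \eqref{eq:l1}.

By H\"older's inequality, sub-additivity and \eqref{eq:l1}, we have
\begin{align*}
 \E_\chi[Y^q]&\leq\int\psi_1^q\psi_0^{1-q}
 \leq\int\phi_1^q\phi_0^{1-q}+\int|\psi_1-\phi_1|^q\psi_0^{1-q}
 +\int\phi_1^q|\psi_0-\phi_0|^{1-q}\\
 &\leq\E\big[\E[W_y\mid\mathbf X+\mathbf e]^q\big]+O(\ell^{-q}+\ell^{q-1}).
\end{align*}
By Lemmas~\ref{lem:variance} and~\ref{lem:observe}, the first term is at most
$\E[M_y^q]+O(\ell^{-q})$, which is $O(D_q(y)^{-q})$ by
Proposition~\ref{prop:mass-upper}. Finally,
$\ell^{1-q}\geq1+(1-q)\log\ell\geq D_q(y)$, so the error term satisfies the same
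bound.
\end{proof}

\begin{thebibliography}{BGKS14}

\bibitem[BGKS14]{BGKS}
J.~Bourgain, M.~Z. Garaev, S.~V. Konyagin, and I.~E. Shparlinski,
\emph{Multiplicative congruences with variables from short intervals},
J. Anal. Math. 124 (2014), 117--147.

\bibitem[Cai24]{Caich}
R.~Caich, \emph{Random multiplicative functions and typical size of character
in short intervals}, preprint, 2024.

\bibitem[Cha03]{Chang}
M.-C. Chang, \emph{Factorization in generalized arithmetic progressions and
applications to the Erd\H{o}s--Szemer\'edi sum-product problems},
Geom. Funct. Anal. 13 (2003), 720--736.

\bibitem[DL63]{DL}
H.~Davenport and D.~J. Lewis, \emph{Character sums and primitive roots in finite
fields}, Rend. Circ. Mat. Palermo (2) 12 (1963), 129--136.

\bibitem[Eke91]{Ekedahl}
T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem},
Comment. Math. Univ. St. Paul. 40 (1991), 53--59.

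\bibitem[GW25]{GW}
O.~Gorodetsky and M.~D. Wong, \emph{A short proof of Helson's conjecture},
Bull. Lond. Math. Soc. 57 (2025).

\bibitem[Ham26]{Hamdan}
J.~Hamdan, \emph{Partial sums of random multiplicative functions with
supercritical divisor twists}, arXiv:2604.05563.

\bibitem[HLW26]{HLW}
J.~Hamdan, S.-K. Leung, and M.~D. Wong, \emph{Low moments of Hecke eigenvalue
sums}, arXiv:2609.15937.

\bibitem[Har20]{HarperLow}
A.~J. Harper, \emph{Moments of random multiplicative functions, I: Low moments,
better than squareroot cancellation, and critical multiplicative chaos},
Forum Math. Pi 8 (2020), e1.

\bibitem[Har23]{HarperTypical}
A.~J. Harper, \emph{The typical size of character and zeta sums is
$o(\sqrt x)$}, arXiv:2301.04390.

\bibitem[Har26]{HarperLower}
A.~J. Harper, \emph{Lower bounds for low moments of character sums, I: Short
sums with general multiplicative weights}, arXiv:2607.01184.

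\bibitem[HSW21]{HSW}
W.~Heap, A.~Sahay, and T.~D. Wooley, \emph{A paucity problem associated with a
shifted integer analogue of the divisor function}, arXiv:2108.00287.

\bibitem[Hel10]{Helson}
H.~Helson, \emph{Hankel forms}, Studia Math. 198 (2010), 79--84.

\bibitem[Kah85]{Kahane}
J.-P. Kahane, \emph{Sur le chaos multiplicatif},
Ann. Sci. Math. Qu\'ebec 9 (1985), 105--150.

\bibitem[Kai22]{Kai}
W.~Kai, \emph{Notes on Mitsui's Prime Number Theorem with Siegel zeros},
arXiv:2209.11816.

\bibitem[Kon10]{Konyagin}
S.~V. Konyagin, \emph{Estimates of character sums in finite fields},
Math. Notes 88 (2010), 503--515.

\bibitem[Leu26]{Leung}
S.-K. Leung, \emph{Low moments of automorphic random multiplicative function
sums}, arXiv:2609.20460.

\bibitem[Mit56]{Mitsui}
T.~Mitsui, \emph{Generalized prime number theorem},
Jpn. J. Math. 26 (1956), 1--42.

\bibitem[Xu23]{Xu}
M.~W. Xu, \emph{Better than square-root cancellation for random multiplicative
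functions}, arXiv:2303.06774.

\bibitem[XZ26]{XZ}
M.~W. Xu and J.~Zheng, \emph{The typical size of Hecke eigenvalue sums is
$o(\sqrt x)$}, arXiv:2609.14915.

\end{thebibliography}

\end{document}
```

To compile, move `\def\uppi{\boldsymbol\pi}` from Section 8 to the preamble. The symbol denotes the number 3.14159…, since π denotes a prime element in the paper.
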